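\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\pl}{\partial}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\UU}{\mathcal{U}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\title{Truncated balls are never extremal\\ in Blaschke's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blaschke asked in 1916 which values the volume, the surface area and the integral mean curvature of a convex body in $\RR^3$ can take. The unsolved part of the problem is to minimize the volume when the other two quantities are given. The classical candidates for the minimum are balls with caps cut off. We prove that, apart from the ball and the flat bodies, no such body is a minimizer, whether the caps overlap or not, and whether they are finite in number or form a sequence with sizes tending to zero. We also show that a minimizer satisfies an inequality between the losses of mean width and of area of its convex subsets. In particular, it has no vertices. The minimal volume itself is not determined here.
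\end{abstract}

\begin{quote}{\small {\bf Key words and phrases:} convex bodies, Blaschke diagram, missing boundary, mean width, reverse isoperimetric problems.}
\end{quote}

\section{Motivation of the study}

Let $K \subset \RR^3$ be a compact convex set containing more than one point. Denote by $V(K)$ its volume, by $S(K)$ its surface area (both sides are counted if $K$ is flat), and put
$$
M(K) = \int_{S^2} h_K(u)\, du,
$$
where $h_K$ is the support function. This is the integral mean curvature of $K$, equal to $2\pi$ times the mean width. Blaschke \cite{Bl} asked for a description of the set of all triples $(V,S,M)$. By homogeneity, it is enough to describe the set of points
$$
x(K) = \frac{4\pi S}{M^2}, \qquad y(K) = \frac{48\pi^2 V}{M^3},
$$
which is called the {\it Blaschke diagram}.

Minkowski's inequalities give $x \le 1$ and $y \le x^2$. Balls correspond to the point $(1,1)$, and flat bodies fill the segment $0 \le x \le 8/\pi^2$, $y = 0$, whose right endpoint comes from the discs. The rest of the lower boundary, known as the {\it missing boundary}, is the graph of the function
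\begin{equation}\label{problem}
\vphi(x) = \min \{ y(K) : x(K) = x \}, \qquad 8/\pi^2 < x < 1.
\end{equation}
The minimum is attained, by the Blaschke selection theorem. A body $K$ with $8/\pi^2 < x(K) < 1$ and $y(K) = \vphi(x(K))$ will be called {\it extremal}. It has nonempty interior, and it has the smallest volume among all convex bodies with the same $S$ and $M$.

Neither the function $\vphi$ nor any extremal body is known; see \cite{SY} and \cite[Problem A21]{CFG}. Hadwiger \cite{H48} solved the problem for bodies of revolution, where the answer is a ball with two equal opposite caps removed. Bieri \cite{Bi} observed that this body does not solve the unrestricted problem. Lower bounds for $\vphi$ are due to Groemer \cite{Gr}. Accounts of this work can be found in \cite{H55,SY}.

The competitors arising in this line of research are balls from which caps have been cut off. It is natural to ask whether the extremal bodies are obtained by continuing the cutting, possibly until nothing of positive area is left of the sphere. We show that the answer is negative at every point of the missing boundary.

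\section{Truncated balls}

Let $B$ be the closed unit ball centered at the origin. For $n \in S^2$ and $0 < \al < \pi$ consider the half-space
$$
H(n,\al) = \{ z : \langle z, n \rangle \ge \cos\al \}.
$$
Its interior meets $S^2$ in the open {\it cap} with center $n$ and angular radius $\al$. We say that two caps {\it overlap} if these open sets intersect.

\begin{definition}
A {\rm truncated ball} is a body similar to
\begin{equation}\label{trunc}
K = B \setminus \bigcup_i \operatorname{int} H(n_i,\al_i),
\end{equation}
where the family of caps is either finite, or infinite with $\al_i \to 0$. It is called {\rm simple} if the caps can be chosen so that no two of them overlap.
\end{definition}

The condition $\al_i \to 0$ is automatic for non-overlapping caps. Thus every packing of the sphere by caps, for instance an Apollonian one, defines a simple truncated ball. Every convex polytope is a truncated ball, and so is every intersection of a ball with a polyhedron.

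Write $F = (V,S,M)$. Removing one cap of radius $\al$ from $B$ changes $F$ by the vector
\begin{equation}\label{Delta}
\Delta(\al) = -\pi \Big( \tfrac13 (1-\cos\al)^2 (2+\cos\al), \ \ (1-\cos\al)^2, \ \ 2(1-\cos\al) - \al\sin\al \Big).
\end{equation}
The first two entries are elementary. For the third one, note that the new support function equals $\cos(\al-\theta)$ at angular distance $\theta \le \al$ from the center of the cap, and equals $1$ elsewhere. We have
\begin{equation}\label{Delta'}
\Delta'(\al) = -\pi \big( \sin^3\al, \ \ 2\sin\al\,(1-\cos\al), \ \ \sin\al - \al\cos\al \big) = O(\al^3).
\end{equation}

The components of $F$ are continuous valuations on compact convex sets. By Groemer's extension theorem \cite[Section 6.2]{Sch}, they extend to linear functionals on the span of the indicator functions of such sets. For finitely many half-spaces $H_i = H(n_i,\al_i)$ with boundary planes $P_i$, the indicator function of the body \eqref{trunc} is
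\begin{equation}\label{ind}
1_B \prod_i \big( 1 - 1_{H_i} + 1_{P_i} \big).
\end{equation}
Suppose that no three of the sets $B \cap H_i$ have more than one point in common. Since $F$ vanishes on points, expanding the product gives
\begin{equation}\label{incl}
F(K) = F(B) + \sum_i \Delta(\al_i) + \sum_{i<j} I_{ij},
\end{equation}
where, with $W_{ij} = B \cap H_i \cap H_j$,
$$
I_{ij} = F(W_{ij}) - F(W_{ij} \cap P_i) - F(W_{ij} \cap P_j) + F(W_{ij} \cap P_i \cap P_j).
$$

If two caps do not overlap, then $\al_i + \al_j \le \pi$, and equality makes $K$ flat. Let $\al_i + \al_j < \pi$. Then $W_{ij}$ contains at most one point, so that $I_{ij} = 0$. Indeed, if $n_i = -n_j$, then $W_{ij}$ is empty. Otherwise, a ray in the direction $n_i + n_j$ from a point of $W_{ij} \cap \operatorname{int} B$ would reach the sphere inside both open caps. Hence the convex set $W_{ij}$ lies in $S^2$.

By continuity of $F$, formula \eqref{incl} remains valid for an infinite family satisfying the same assumption, provided that only finitely many terms $I_{ij}$ are nonzero.

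\section{Main results}

Our first result holds for all extremal bodies.

\begin{theorem}\label{t1}
For every extremal body $K$ there is a constant $\Lambda$ such that
\begin{equation}\label{loss}
M(K) - M(C) \le \Lambda \big( S(K) - S(C) \big)
\end{equation}
for all nonempty compact convex sets $C \subset K$.
\end{theorem}

A boundary point of a convex body is called a {\it vertex} if its normal cone is three-dimensional.

\begin{corollary}\label{c1}
An extremal body has no vertices. In particular, it is not a polytope.
\end{corollary}

\begin{proof}
Let $p$ be a vertex, and take a unit vector $u_0$ in the interior of its normal cone. There is $\omega > 0$ such that
$$
\langle z-p, u \rangle \le -\omega |z-p| \qquad \text{for all } z \in K \text{ and } u \in S^2 \text{ with } |u-u_0| \le \omega.
$$
For small $\delta > 0$ put $C = \{ z \in K : \langle z-p, u_0 \rangle \le -\delta \}$. The removed part lies in the ball of radius $\delta/\omega$ around $p$, and so $S(K) - S(C) = O(\delta^2)$. On the other hand, $|z-p| \ge \delta$ on $C$, and therefore $h_K(u) - h_C(u) \ge \omega\delta$ whenever $|u-u_0| \le \omega$. Thus $M(K) - M(C)$ is at least a positive multiple of $\delta$. This contradicts \eqref{loss}.
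\end{proof}

A simple truncated ball need not have vertices, so a different argument is required for this class.

\begin{theorem}\label{t2}
A simple truncated ball is never extremal.
\end{theorem}

Theorems \ref{t1} and \ref{t2} are proved in Section \ref{sec proofs}. Together they give the statement in the title.

\begin{theorem}\label{t3}
If $K$ is a truncated ball and $8/\pi^2 < x(K) < 1$, then there is a convex body with the same surface area and mean width as $K$ and with strictly smaller volume.
\end{theorem}

\begin{proof}
Suppose that $K$ is extremal and has the form \eqref{trunc}. A compact subset of $\operatorname{int} B$ meets only finitely many of the half-spaces. Hence, near each point of $\operatorname{int} B$, the body $K$ coincides with a polyhedron.

Assume that an edge of $K$ meets $\operatorname{int} B$, and let $p$ be an endpoint of this edge. If $p \in \operatorname{int} B$, then $p$ is a vertex of the local polyhedron. If $p \in S^2$, then the normal cone at $p$ contains the normals of the two facets adjacent to the edge, and also the vector $p$. These three vectors are linearly independent, since the edge is orthogonal to the first two and is not tangent to the sphere. In both cases we get a contradiction with Corollary \ref{c1}.

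Thus every facet of $K$ is a whole disc $B \cap P_i$, and these discs cover $\pl K \cap \operatorname{int} B$. The half-spaces that do not carry a facet can be omitted from \eqref{trunc}, as can repetitions. Each of the remaining open caps misses the boundary circles of the others, because these circles lie in $K$. By connectedness, two such caps that intersect must contain each other, and so coincide. Hence $K$ is simple, contrary to Theorem \ref{t2}.
\end{proof}

\begin{remark}
The restriction on $x$ is necessary: the ball and the disc are truncated balls, and they minimize the volume at the two ends of the missing boundary.
\end{remark}

\begin{remark}
These results do not solve Blaschke's problem, since we identify neither $\vphi$ nor the extremal bodies. They show that the exact solution cannot be reduced to a problem of packing caps on a sphere, even if the caps are allowed to overlap. They do not exclude that truncated balls come very close to the minimum.
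\end{remark}

\section{Proofs of the theorems}\label{sec proofs}

Here is the plan. Volume-preserving linear maps allow one to replace the constraint in \eqref{problem} by an inequality, and a quantitative form of this observation gives Theorem \ref{t1}. For Theorem \ref{t2}, we show that each facet of a simple truncated ball can be moved in both directions, and that its collisions with the neighboring facets have no effect at first order. The radii of all the caps must then be zeros of one entire function. This excludes infinite families, and the finite ones are excluded by perturbing the remaining part of the sphere.

For a body $C$ with nonempty interior put
$$
X(C) = \ln x(C), \qquad J(C) = \ln \frac{V(C)}{S(C)^{3/2}}.
$$
Both quantities are invariant under dilations. Since $y = 6\sqrt{\pi}\, x^{3/2} e^{J}$, an extremal body minimizes $J$ among the bodies with the same value of $X$.

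Let $A_t = \operatorname{diag}(e^t, e^t, e^{-2t})$, and let $S_C$ be the surface area measure of $C$. Then $V(A_tC) = V(C)$, and
\begin{equation}\label{affine}
S(A_tC) = \int_{S^2} |A_t^{-1}u|\, dS_C(u), \qquad M(A_tC) = \int_{S^2} h_C(u)\, |A_t^{-1}u|^{-4}\, du.
\end{equation}
The second formula is obtained by the substitution $u \mapsto A_tu/|A_tu|$ in the integral of $h_C(A_tu)$. It follows that $X(A_tC)$ and $J(A_tC)$ are smooth in $t$, and that their derivatives are jointly continuous in $(t,C)$.

\begin{lemma}\label{l1}
(a) For every body $C$ with nonempty interior, $\frac{d^2}{dt^2} J(A_tC) < 0$.

(b) If $K$ is extremal and $X(C) \ge X(K)$, then $J(C) \ge J(K)$.
\end{lemma}

\begin{proof}
(a) Put $g(t,u) = \ln |A_t^{-1}u| = \frac12 \ln \big( e^{-2t}(u_1^2+u_2^2) + e^{4t}u_3^2 \big)$. The second derivative of $\ln S(A_tC)$ is the mean of $\pl_t^2 g$ plus the variance of $\pl_t g$, both taken with respect to the probability measure proportional to $e^g\, dS_C$. One has $\pl_t^2 g > 0$ except on the equator, where $\pl_t g = -1$, and at the poles, where $\pl_t g = 2$. The measure $S_C$ is concentrated neither on the equator nor at the poles. Hence the second derivative is positive.

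(b) We may assume that $X(C) > X(K)$. By (a), the function $J(A_tC)$ decreases as $|t|$ grows along one of the half-lines $t \ge 0$, $t \le 0$. After rescaling, $A_tC$ converges to a flat body as $t \to +\infty$ and to a segment as $t \to -\infty$. In both cases the limit of $x(A_tC)$ is at most $8/\pi^2$. So our half-line contains a value $t$ with $X(A_tC) = X(K)$, and then $J(C) \ge J(A_tC) \ge J(K)$.
\end{proof}

\begin{lemma}\label{l2}
For every extremal body $K$ there are $c_0 > 0$ and a neighborhood $\UU$ of $K$ in the Hausdorff metric such that
$$
J(C) - J(K) \ge c_0 \big( X(C) - X(K) \big)
$$
for all $C \in \UU$ with $X(C) > X(K)$.
\end{lemma}

\begin{proof}
Write $\gamma = X(C) - X(K) > 0$, and denote by $\xi$ and $\eta$ the derivatives of $X(A_tC)$ and $J(A_tC)$ at $t = 0$. By Lemma \ref{l1}(a) and continuity, one can choose $\UU$, $\kappa > 0$ and $N \ge 1$ so that, for $C \in \UU$ and $|t| \le 1$, we have $\gamma \le 1$, $|\xi| \le N$ and
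$$
X(A_tC) \ge X(C) + \xi t - Nt^2, \qquad J(A_tC) \le J(C) + \eta t - \kappa t^2.
$$
Put $\ve = 1/(4N)$ and $\rho = |\xi| + \sqrt\gamma$, so that $\ve\rho \le 1$. We will find $t \in [-1,1]$ such that
\begin{equation}\label{goal}
\xi t - Nt^2 \ge -\gamma \qquad \text{and} \qquad \eta t - \kappa t^2 \le -\tfrac12 \kappa\ve^2\gamma.
\end{equation}
The first inequality gives $X(A_tC) \ge X(K)$. Then $J(A_tC) \ge J(K)$ by Lemma \ref{l1}(b), and the second inequality proves the lemma with $c_0 = \kappa\ve^2/2$.

Suppose first that $|\eta| \le \kappa\ve\rho/2$. Take $t = \pm\ve\rho$ with $\xi t \ge 0$. Then
$$
\eta t - \kappa t^2 \le -\tfrac12 \kappa\ve^2\rho^2 \le -\tfrac12 \kappa\ve^2\gamma, \qquad \xi t - Nt^2 = \ve\rho \big( |\xi| - \rho/4 \big).
$$
The last expression is nonnegative if $|\xi| \ge \rho/4$. Otherwise $\sqrt\gamma \ge 3\rho/4$, and it is at least $-\ve\rho^2/4 \ge -\gamma$.

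Suppose now that $|\eta| > \kappa\ve\rho/2$. Take $t = \pm\ve\gamma/\rho$ with $\eta t \le 0$. Then $\eta t \le -\kappa\ve^2\gamma/2$. Further, $|\xi t| \le \ve\gamma$ and $|t| \le \ve\sqrt\gamma$, so that $\xi t - Nt^2 \ge -(\ve + N\ve^2)\gamma \ge -\gamma$. Thus \eqref{goal} holds in both cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $C \subset K$ belong to $\UU$, and put
$$
s = \ln \frac{S(K)}{S(C)} \ge 0, \qquad m = \ln \frac{M(K)}{M(C)} \ge 0.
$$
Then $X(C) - X(K) = 2m - s$. Since $V(C) \le V(K)$, we also have $J(C) - J(K) \le \frac32 s$. Either $2m - s \le 0$, or $c_0(2m-s) \le \frac32 s$ by Lemma \ref{l2}. In both cases $m \le \big( \frac12 + \frac{3}{4c_0} \big) s$, which gives \eqref{loss} for all $C$ sufficiently close to $K$.

A proper compact convex subset of $K$ has strictly smaller surface area than $K$. By compactness, $S(K) - S(C)$ is bounded below by a positive constant outside any neighborhood of $K$. Increasing $\Lambda$, we obtain \eqref{loss} for all $C$.
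\end{proof}

We turn to Theorem \ref{t2}. The next lemma estimates the effect of a small overlap.

\begin{lemma}\label{l3}
Let two non-overlapping caps with centers $n_i$, $n_j$ and radii $\al_i$, $\al_j$ be tangent, and let $\al_i + \al_j < \pi$. If the centers are kept fixed and the radii are changed by $O(t)$, then $I_{ij} = O(t^{3/2})$ as $t \to 0^+$.
\end{lemma}

\begin{proof}
The planes $P_i$ and $P_j$ intersect in a line $q + \RR e$, where $e$ is a unit vector orthogonal to $E = \operatorname{span}(n_i,n_j)$ and $q \in E$. The point $q$ depends smoothly on the radii. For the original radii it is the point of tangency of the caps, so it has unit length and is a combination of $n_i$ and $n_j$ with positive coefficients. Hence there is $c_1 > 0$ such that, for all small $t$,
$$
\langle q, w \rangle \ge c_1 |w| \qquad \text{whenever } w \in E, \ \langle w, n_i \rangle \ge 0, \ \langle w, n_j \rangle \ge 0.
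$$

Each point of $W_{ij}$ has the form $q + w + se$ with such a vector $w$, and satisfies $|q|^2 + 2\langle q,w \rangle + |w|^2 + s^2 \le 1$. If $|q| \ge 1$, then $W_{ij}$ contains at most one point and $I_{ij} = 0$. Otherwise put $l^2 = 1 - |q|^2 = O(t)$ and $D = 1/(2c_1)$. Each of the four sets in the definition of $I_{ij}$ contains the chord $T = \{ q + se : |s| \le l \}$ and is contained in the convex spindle
$$
Y = \{ q + w + se : \ w \in E, \ |s| \le l, \ |w| \le D(l^2 - s^2) \}.
$$

Clearly $V(Y) = O(l^5)$ and $S(Y) = O(l^3)$. Further,
$$
h_Y(u) \le \langle q,u \rangle + \max_{|s| \le l} \big( s\langle u,e \rangle + D(l^2-s^2) \big).
$$
It follows that $h_Y(u) = h_T(u)$ if $|\langle u,e \rangle| \ge 2Dl$, and that $h_Y - h_T \le Dl^2$ on the remaining band, whose area is $O(l)$. Thus $F(Y) - F(T) = O(l^3)$.

By monotonicity, the value of $F$ on each of the four sets is $F(T) + O(l^3)$. The four terms $F(T)$ cancel in $I_{ij}$.
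\end{proof}

From now on $K$ is a simple truncated ball of the form \eqref{trunc} with nonempty interior, so that $\al_i + \al_j < \pi$ for $i \ne j$. Let $\WW \subset \RR^3$ be the convex cone generated by the vectors $\pm\Delta'(\al_i)$ and, if the number of caps is finite, also by the vectors $\pm(1,2,1)$ and $-(3,3,1)$.

\begin{lemma}\label{l4}
For every $w \in \WW$ there are convex bodies $K_t$, $t > 0$, such that
$$
F(K_t) = F(K) + tw + o(t) \qquad \text{as } t \to 0^+.
$$
\end{lemma}

\begin{proof}
First let $w = \sum_i \tau_i \Delta'(\al_i)$, where only finitely many of the real numbers $\tau_i$ are nonzero. Put $\tau = \max_i |\tau_i|$, and fix $\lambda > 0$ smaller than every $\al_i$ with $\tau_i \ne 0$. Call a cap {\it large} if $\al_i \ge \lambda$, and {\it small} otherwise. There are finitely many large caps.

Keep all the centers fixed. Replace the radius of each large cap by $\al_i + t\tau_i$, and the radius of each small cap by $\al_i - t\tau$. A small cap is deleted if its new radius is not positive. After this change a small cap overlaps no other cap.

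For the original radii, no three of the sets $B \cap H_i$ have a common point, since three non-overlapping caps cannot be pairwise tangent at the same point. By compactness, this remains true for the large caps when $t$ is small. Likewise, large caps that were not tangent stay disjoint. Hence formula \eqref{incl} applies to the new body, and by Lemma \ref{l3} the sum of the terms $I_{ij}$ is $O(t^{3/2})$.

The large caps contribute $tw + O(t^2)$ to the change of $F$. By \eqref{Delta'}, the contribution of the small caps is bounded in norm by
$$
\mathrm{const} \cdot t\tau \sum_{\al_i < \lambda} \al_i^3 \le \mathrm{const} \cdot t\tau\lambda \sum_i \al_i^2.
$$
The last sum is finite, because the caps do not overlap, and the constant does not depend on $\lambda$. Letting $\lambda$ tend to zero sufficiently slowly with $t$, we obtain the required family.

Now let the number of caps be finite, and let
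$$
w = \sum_i \tau_i \Delta'(\al_i) + \theta\,(1,2,1) - \theta'\,(3,3,1), \qquad \theta \in \RR, \quad \theta' \ge 0.
$$
The closed caps do not cover the sphere, since they have only finitely many points of tangency. Choose two disjoint closed spherical discs $U$, $U'$ in the uncovered part. Take a smooth function $f$ on $S^2$ supported in the interior of $U$, with $\int f\, du = \theta$. For small $t$ the body $B_t$ with radial function $1 + tf$ is convex, and
$$
F(B_t) = F(B) + t\theta\,(1,2,1) + O(t^2).
$$

Remove from $B_t$ the caps of radii $\al_i + t\tau_i$. If $\theta' > 0$, remove also a cap concentric with $U'$ whose radius $\beta$ is defined by $\pi(1-\cos\beta)^2 = 3t\theta'$. By \eqref{Delta},
$$
\Delta(\beta) = -t\theta'\,(3,3,1) + O(t^{3/2}).
$$
For small $t$, each of the removed half-spaces has the same intersection with $B_t$ as with $B$. Therefore, when \eqref{ind} is expanded with $B_t$ in place of $B$, only the first term of \eqref{incl} changes. The claim follows from Lemma \ref{l3}.
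\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Suppose that $K$ is extremal, and write $V$, $S$, $M$ for the components of $F(K)$. For $w = (w_1,w_2,w_3) \in \WW$, the derivatives of $X$ and $J$ along the family of Lemma \ref{l4} are
$$
dX(w) = \frac{w_2}{S} - \frac{2w_3}{M}, \qquad dJ(w) = \frac{w_1}{V} - \frac{3w_2}{2S}.
$$
By Lemma \ref{l1}(b), the image of $\WW$ under the linear map $(dX,dJ)$ does not meet the open quadrant $\{ dX > 0, \ dJ < 0 \}$. Separating these two convex cones, we find $\mu, \nu \ge 0$, not both zero, such that $\mu\, dJ - \nu\, dX \ge 0$ on $\WW$. In other words,
\begin{equation}\label{mult}
c w_1 - a w_2 + b w_3 \ge 0 \qquad \text{for all } w \in \WW,
\end{equation}
where
$$
c = \frac{\mu}{V} \ge 0, \qquad a = \frac{3\mu + 2\nu}{2S} > 0, \qquad b = \frac{2\nu}{M} \ge 0.
$$
These numbers satisfy
\begin{equation}\label{scale}
3cV - 2aS + bM = 0.
\end{equation}

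Apply \eqref{mult} to $\pm\Delta'(\al_i)$. By \eqref{Delta'}, every radius $\al_i$ is a zero of the entire function
$$
G(\al) = -c\sin^3\al + 2a\sin\al\,(1-\cos\al) - b\,(\sin\al - \al\cos\al).
$$
This function does not vanish identically. Indeed, $G(\pi) = -\pi b$, and if $b = 0$, then $G'(\pi) = -4a \ne 0$. So $G$ has finitely many zeros in $[0,\pi]$. An infinite family of non-overlapping caps has infinitely many different radii, and therefore the number of caps is finite.

We may now apply \eqref{mult} to $\pm(1,2,1)$ and to $-(3,3,1)$. This gives
$$
b = 2a - c, \qquad a \ge 2c.
$$
Substituting the value of $b$, we get
$$
G(\al) = \cos\al\, \big[ 2a(\al - \sin\al) - c(\al - \sin\al\cos\al) \big].
$$
Since $c \le a/2$, for $\al > 0$ the expression in square brackets is at least
$$
\frac a2 \big( 3\al - 4\sin\al + \sin\al\cos\al \big) = a \int_0^\al (1-\cos\sigma)^2\, d\sigma > 0.
$$
Hence all the radii are equal to $\pi/2$.

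The body $K$ is not a ball, since $x(K) < 1$, and it is not flat. So there is exactly one cap, and $K$ is a half-ball:
$$
V = \frac{2\pi}{3}, \qquad S = 3\pi, \qquad M = 2\pi + \frac{\pi^2}{2}.
$$
But then
$$
3cV - 2aS + bM = a(\pi^2 - 2\pi) - \frac{\pi^2}{2}\, c \ge a \Big( \frac{3\pi^2}{4} - 2\pi \Big) > 0,
$$
which contradicts \eqref{scale}. The theorem is proved.
\end{proof}

\end{document}
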